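\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\def\Q{{\mathbb Q}}
\def\oo{{\mathcal O}}
\def\ee{{\mathscr F}}
\def\kk{{\mathscr K}}
\def\ph{{\varphi}}
\def\cP{{\mathcal P}}
\def\Kb{{\overline K}}
\def\fn#1{\ph^{\circ #1}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Iterated extensions and the logarithmic derivative]
{Finite Ramification of Iterated Extensions via the Logarithmic Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $\ph\in K[x]$ a non-constant polynomial.
A theorem of Aitken, Hajir and Maire says that the tower over $K(t)$
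cut out by the polynomials $\fn{n}(x)-t$ is finitely ramified exactly
when $\ph$ is post-critically finite, and that its specializations at
all $t_0\in K$ are then finitely ramified as well.  We give a short,
elementary proof based on the logarithmic derivative of
$\fn{n}(x)-t_0$.  One argument covers every $t_0$ and yields an
explicit set of primes.  In particular it covers post-critical $t_0$,
where discriminants vanish and the specialization can be much larger
than the field generated by the preimages of $t_0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field and $S$ a finite set of its places.  Explicit
infinite extensions of $K$ unramified outside $S$ are hard to come by.
Aitken, Hajir and Maire \cite{ahm} found a supply of them in the
iteration of polynomials.  The purpose of this note is to give a simpler
proof of their theorem.

We begin with their construction, which makes sense over any perfect
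field $K$.  Let $\ph\in K[x]$ have degree $d\geq 1$ and leading
coefficient $a_d$, and assume $\ph'\neq 0$.  Write $\fn{n}$ for its
$n$th iterate.  Put $F=K(t)$, let $\ee_n$ be the splitting field of
$\fn{n}(x)-t$ in a fixed algebraic closure of $F$, and let $\oo_{\ee_n}$
be the integral closure of $K[t]$ in $\ee_n$.  A {\em specialization
map} at $t_0\in K$ is a $K$-algebra homomorphism
$\oo_{\ee_n}\rightarrow\Kb$ sending $t$ to $t_0$.  All such maps have
the same image, a Galois extension $\kk_{n,t_0}$ of $K$ (see
\S\ref{subsec:standard}).  We set
$$
\ee_\ph=\bigcup_{n\geq 1}\ee_n, \qquad
\kk_{\ph,t_0}=\bigcup_{n\geq 1}\kk_{n,t_0}.
$$
An extension is {\em finitely ramified} if only finitely many places of
the base field ramify in it; places of $F$ are taken to be trivial on
$K$.  Finally, $\ph$ is {\em post-critically finite} if its
{\em post-critical set}
$$
\cP_\ph=\{\fn{j}(r) : j\geq 1,\ r\in\Kb,\ \ph'(r)=0\}
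$$
is finite.

\begin{theorem}[{\cite[Theorem 1.1]{ahm}}]\label{thm:1}
\leavevmode
\begin{enumerate}
\item[(a)] Over any perfect field $K$, the extension $\ee_\ph/F$ is
finitely ramified if and only if $\ph$ is post-critically finite.
\item[(b)] If $K$ is a number field and $\ph$ is post-critically finite,
then $\kk_{\ph,t_0}/K$ is finitely ramified for every $t_0\in K$.
\end{enumerate}
\end{theorem}

Part (a) amounts to the chain rule, and the substance lies in (b).  We
show that $\kk_{\ph,t_0}/K$ is unramified outside the set
$S_{\ph,t_0}$ of Definition \ref{def:S}.

The proof in the 2004 version of \cite{ahm} uses a recursion for the
discriminant of $\fn{n}(x)-t$, derived from a resultant formula of
Simon.  Cullinan--Hajir \cite{ch} and Jones--Manes \cite{jm} extended
the result to rational functions.  For $t_0\notin\cP_\ph$ there are
quicker arguments.  One can apply the Chevalley--Weil theorem to an
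\'etale model, as do Bridy, Ingram, Jones, Juul, Levy, Manes,
Rubinstein-Salzedo and Silverman \cite[\S 2]{bij}.  One can also observe
that, at a ramified prime of good separable reduction, some preimage of
$t_0$ is congruent to a critical point; see Bridy--Tucker
\cite[\S 3]{bt}.

None of these arguments applies directly when $t_0\in\cP_\ph$, because
$\fn{n}(x)-t_0$ then has multiple roots for large $n$.  In
\cite[\S 2]{bij} this case is reduced to the other one by enlarging $K$,
moving $t_0$ to its preimages, and treating periodic and non-periodic
$t_0$ separately.  That reduction concerns the field generated by the
iterated preimages of $t_0$, which for post-critical $t_0$ may have
infinite index in $\kk_{\ph,t_0}$ (Example \ref{ex:power}).

Our proof needs no discriminants, no schemes and no division into cases.
The idea is to use the numerator of $f'/(f-t_0)$ in place of $f'$, where
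$f=\fn{n}$.  The zeros of this numerator are the critical points lying
{\em outside} the fiber over $t_0$, so it does not matter whether that
fiber is singular.  Its value at a point of the fiber shows at once that
the points of the fiber are distinct modulo a good prime and that their
multiplicities are units.  Hensel's lemma then gives the theorem.

The ingredients have precedents.  The logarithmic derivative is used in
this way in the classical proofs of the Gauss--Lucas and Mason--Stothers
theorems, and our use of Hensel's lemma is the first step of the
Newton--Puiseux method.  Lemma \ref{lem:key} is a relative of the
non-archimedean Rolle theorem (see \cite{faber}), and for
$t_0\notin\cP_\ph$ it reduces to the congruence argument mentioned
above.  The closest statement we know is due to Canci, Peruginelli and
Tossici \cite{cpt}.  They reach conclusions of the same kind for rational
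maps whose branch points all remain distinct modulo the prime, by a
Riemann--Hurwitz count; for general covers compare Beckmann
\cite{beckmann}.  What we add is the direct argument on a single fiber
and its use to prove all of (b) in one step.  None of the results just
cited is used below.

In \S\ref{sec:prelim} we find the places of $F$ that ramify in $\ee_\ph$
and state three textbook facts.  Theorem \ref{thm:1} is proved in
\S\ref{sec:proof}.  In \S\ref{sec:examples} we give two examples and
comment on the base field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branch points of the iterates}

A {\em critical value} of a polynomial $f$ is an element $f(r)$ with
$r\in\Kb$ and $f'(r)=0$.  We have
$(\fn{n})'=\prod_{j=0}^{n-1}\ph'\circ\fn{j}$, and each $\fn{j}$ maps
$\Kb$ onto itself.  Hence $(\fn{n})'\neq 0$, and
\begin{equation}\label{eq:chain}
\cP_\ph=\bigcup_{n\geq 1}\{\text{critical values of }\fn{n}\}.
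\end{equation}

\begin{lemma}\label{lem:geom}
Let $K$ be perfect.  The place of $F$ defined by an irreducible
$\pi\in K[t]$ ramifies in $\ee_\ph$ if and only if $\pi$ has a root in
$\cP_\ph$.
\end{lemma}

\begin{proof}
Let $f=\fn{n}$ and let $\xi$ be a root of $f(x)-t$.  Then $K[\xi]$ is a
polynomial ring, integral over $K[t]$, so it is the integral closure of
$K[t]$ in $F(\xi)$.  As $K$ is perfect, $\pi(t)=\pi(f(\xi))$ ramifies in
this ring exactly when $\pi\circ f$ has a multiple root in $\Kb$.  Since
$\pi$ is separable, this means that some root of $\pi$ is a critical
value of $f$.  Now $\ee_\ph$ is the compositum of the separable
extensions $F(\xi)$, for all $n$ and $\xi$, so (\ref{eq:chain}) gives
the claim.
\end{proof}

\subsection{Specializations, inertia and lifting}\label{subsec:standard}

We use the following standard facts.

\smallskip
(i) The primes of $\oo_{\ee_n}$ over $(t-t_0)$ are conjugate under
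$\Gal(\ee_n/F)$, and their residue fields are normal over $K$
\cite[Ch.~VII, \S 2]{lang}.  This is why $\kk_{n,t_0}$ is the image of
{\em any} specialization map at $t_0$.

\smallskip
(ii) Let $v$ be a finite place of a number field $K$.  Extend it to
$\Kb$, let $\oo\subset\Kb$ be the valuation ring, and write $\equiv$ for
congruence modulo the maximal ideal of $\oo$.  The inertia group $I$
consists of the $\tau\in\Gal(\Kb/K)$ with $\tau\oo=\oo$ and
$\tau z\equiv z$ for all $z\in\oo$.  A Galois extension of $K$ is
unramified at $v$ if and only if it lies in the fixed field $L$ of $I$.
Note that {\em if the distinct roots of a non-zero $h\in L[x]$ lie in
$\oo$ and are pairwise incongruent, then they lie in $L$}.  Indeed, each
$\tau\in I$ sends a root to a congruent root, hence fixes it.

\smallskip
(iii) (Hensel's lemma.)  Let $L$ be a field and $H$ a polynomial with
coefficients in $L[[u]]$.  Every simple root in $L$ of $H \bmod u$ is the
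constant term of a root of $H$ in $L[[u]]$.

\section{Proof of finite ramification}\label{sec:proof}

The following lemma involves no dynamics.  We keep the notation of (ii).

\begin{lemma}\label{lem:key}
Let $t_0\in\oo$, and let $f\in\oo[x]$ have degree $N\geq 1$ and leading
coefficient $\ell$, with $N\ell\in\oo^\times$.  Suppose that no critical
value of $f$ different from $t_0$ is congruent to $t_0$.  Write
$$
f(x)-t_0=\ell\prod_{a\in A}(x-a)^{e_a}, \qquad A=f^{-1}(t_0).
$$
Then $A\subset\oo$, and the multiplicities $e_a$ and the differences
$a-b$ of distinct elements of $A$ are units of $\oo$.
\end{lemma}

\begin{proof}
Since $\ell$ is a unit, $A\subset\oo$.  The logarithmic derivative of
$f-t_0$ is
$$
\frac{f'(x)}{f(x)-t_0}=\frac{q(x)}{\prod_{a\in A}(x-a)},
\qquad\text{where}\quad
q(x)=\sum_{a\in A}e_a\prod_{b\in A\setminus\{a\}}(x-b).
$$
The polynomial $q\in\oo[x]$ has the unit $\sum e_a=N$ as its leading
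coefficient, so $q=N\prod_j(x-r_j)$ with $r_j\in\oo$.  For each $a\in A$
we get
\begin{equation}\label{eq:key}
e_a\prod_{b\in A\setminus\{a\}}(a-b)\;=\;q(a)\;=\;N\prod_j(a-r_j).
\end{equation}
The left side is non-zero, so no $r_j$ lies in $A$.  Thus
$f(r_j)\neq t_0$ and $f'(r_j)=0$.  By hypothesis
$f(r_j)\not\equiv t_0=f(a)$, whence $r_j\not\equiv a$.  So the right
side of (\ref{eq:key}) is a unit, and therefore so is every factor on
the left.
\end{proof}

\begin{definition}\label{def:S}
Let $K$ be a number field, $\ph\in K[x]$ post-critically finite, and
$t_0\in K$.  The set $S_{\ph,t_0}$ consists of the infinite places of
$K$ and the finite places $v$ for which at least one of the following
holds:
\begin{itemize}
\item $t_0$ or some coefficient of $\ph$ is not $v$-integral;
\item $v(da_d)>0$;
\item $v(t_0-\nu)>0$ for some $\nu\in\cP_\ph\setminus\{t_0\}$ and some
extension of $v$ to $\Kb$.
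\end{itemize}
This set is finite, since $da_d$ and the $t_0-\nu$ are finitely many
non-zero algebraic numbers.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (a) follows from Lemma \ref{lem:geom}, because each $\pi$ has
finitely many roots and $F$ has only one further place.

For (b), fix $v\notin S_{\ph,t_0}$ and $n\geq 1$, and let $\oo$ and $L$
be as in (ii).  We must show that $\kk_{n,t_0}\subset L$.  The polynomial
$f=\fn{n}\in\oo[x]$ has degree $N=d^n$, its leading coefficient is a
power of $a_d$, and its critical values lie in $\cP_\ph$ by
(\ref{eq:chain}).  So Lemma \ref{lem:key} applies, and $A\subset L$ by
(ii).

Embed $F$ in $L((u))$ by $t\mapsto t_0+u^{m}$, where $m=N!$.  We claim
that $f(x)-t$ splits there.  Take $a\in A$, put $e=e_a$, and write
$f(x)-t_0=(x-a)^e g(x)$ with $g\in L[x]$.  Then
$$
f(a+u^{m/e}Y)-t=u^m\bigl(Y^e\,g(a+u^{m/e}Y)-1\bigr),
$$
and the last factor reduces modulo $u$ to $g(a)Y^e-1$.  By Lemma
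\ref{lem:key}, both $e$ and $g(a)=\ell\prod_{b\neq a}(a-b)^{e_b}$ are
units of $\oo$.  So $g(a)Y^e-1$ has $e$ pairwise incongruent roots in
$\oo$, and they lie in $L$ by (ii).  By (iii), they give $e$ distinct
roots of $f(x)-t$ in $L[[u]]$, each with constant term $a$.  As $a$ runs
over $A$ we obtain $\sum e_a=N$ distinct roots, proving the claim.

Hence $\ee_n$ embeds in $L((u))$ over $F$.  The image of $\oo_{\ee_n}$
lies in $L[[u]]$, as this ring is integrally closed and contains $K[t]$.
Setting $u=0$ gives a specialization map at $t_0$ with values in $L$.
By (i), $\kk_{n,t_0}\subset L$.
\end{proof}

\section{Post-critical specializations: examples and remarks}
\label{sec:examples}

The field $\kk_{\ph,t_0}$ contains all iterated preimages of $t_0$, as
one sees by specializing the factorization of $\fn{n}(x)-t$.  It can
contain much more.

\begin{example}\label{ex:power}
Take $K=\Q$, $\ph(x)=x^d$ with $d\geq 2$, and $t_0=0$.  The only
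preimage of $0$ is $0$.  On the other hand
$\ee_n=\Q(\mu_{d^n})(t^{1/d^n})$, so $\kk_{\ph,0}=\Q(\mu_{d^\infty})$.
The finite places in $S_{\ph,0}$ are the primes dividing $d$, and all of
them ramify.
\end{example}

\begin{example}
Take $K=\Q(i)$ and $\ph(x)=x^2+i$, so that $\cP_\ph=\{i,\,-1+i,\,-i\}$.
For the periodic post-critical point $t_0=-i$, the non-zero differences
$t_0-\nu$ are $-2i$ and $1-2i$.  Thus $(1+i)$ and $(1-2i)$ are the only
primes that can ramify in $\kk_{\ph,-i}$.  Both do, since
$\fn{4}(\sqrt{-i})=\fn{2}(\sqrt{1-2i})=-i$.
\end{example}

\begin{remark}
Part (b) is stated for number fields, which is the setting of its proof
in \cite{ahm}.  It fails for arbitrary perfect fields.  If $K$ is an
infinite algebraic extension of $\Q$ in which $2$ splits completely, then
for $\ph=x^2$ and $t_0=2$ all of the infinitely many places over $2$
ramify in $\kk_{1,2}=K(\sqrt 2)$.  The proof above does apply unchanged
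to any field of characteristic $0$ with a family of non-archimedean
places such that each non-zero element is a unit at all but finitely many
of them, a place being called unramified when its inertia group acts
trivially.
\end{remark}

\begin{thebibliography}{BIJ+}

\bibitem[AHM]{ahm} W.~Aitken, F.~Hajir and C.~Maire, Finitely ramified
iterated extensions.  Int. Math. Res. Not. 2005, no.~14, 855--880;
\verb?arXiv:math/0408170? (August 2004).

\bibitem[Be]{beckmann} S.~Beckmann, On extensions of number fields
obtained by specializing branched coverings.  J. Reine Angew. Math. 419
(1991), 27--53.

\bibitem[BIJ+]{bij} A.~Bridy, P.~Ingram, R.~Jones, J.~Juul, A.~Levy,
M.~Manes, S.~Rubinstein-Salzedo and J.~H.~Silverman, Finite ramification
for preimage fields of post-critically finite morphisms.  Math. Res.
Lett. 24 (2017), 1633--1647; \verb?arXiv:1511.00194?.

\bibitem[BT]{bt} A.~Bridy and T.~Tucker, $ABC$ implies a Zsigmondy
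principle for ramification.  J. Number Theory 182 (2018), 296--310;
\verb?arXiv:1605.04376?.

\bibitem[CPT]{cpt} J.~K.~Canci, G.~Peruginelli and D.~Tossici, On some
notions of good reduction for endomorphisms of the projective line.
Manuscripta Math. 141 (2013), 315--331; \verb?arXiv:1103.3853?.

\bibitem[CH]{ch} J.~Cullinan and F.~Hajir, Ramification in iterated
towers for rational functions.  Manuscripta Math. 137 (2012), 273--286.

\bibitem[F]{faber} X.~Faber, Topology and geometry of the Berkovich
ramification locus for rational functions, II.  Math. Ann. 356 (2013),
819--844; \verb?arXiv:1104.0943?.

\bibitem[JM]{jm} R.~Jones and M.~Manes, Galois theory of quadratic
rational functions.  Comment. Math. Helv. 89 (2014), 173--213.

\bibitem[L]{lang} S.~Lang, Algebra, revised third edition.  Graduate
Texts in Mathematics 211, Springer-Verlag, New York, 2002.

\end{thebibliography}
\end{document}
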